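# Return times are multiplicatively thick for almost every point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasscock, Koutsogiannis and Richter proved that a residual set of points in a minimal system has return-time sets containing arbitrarily long geometric progressions. Glasscock strengthened the conclusion to multiplicative thickness in a coset of a semigroup, again for a residual set. We prove that this stronger conclusion also holds almost everywhere for every invariant measure, and deduce it from a theorem that needs neither minimality nor continuity. For geometric progressions of fixed length, we obtain a power-saving bound for the exceptional points on every orbit. In distal systems we obtain positive multiplicative density at every point. Finally, we construct a return-time set in a minimal system with density zero in every coset of every nontrivial multiplicative semigroup. This answers a question of Glasscock, Koutsogiannis and Richter.

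## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $S_{N,1}=\{1,1+N,1+2N,\dots\}$. An *$\ell$-term geometric progression* is a set $\{a,ar,\dots,ar^{\ell-1}\}$ with $a,r\in\mathbb N$ and $r\ge2$. For a multiplicative subsemigroup $S\subseteq\mathbb N$ and $n\in\mathbb N$, the multiplicative upper Banach density of $A$ in the coset $nS$ is
$$d^*_{nS}(A)=\inf_F\ \max_{s\in S}\frac{|A\cap nsF|}{|F|},$$
where $F$ runs over the nonempty finite subsets of $S$.

The set $A$ is *thick in $nS$* if this density is $1$. This means that for every finite $F\subseteq S$ there is $s\in S$ with $nsF\subseteq A$. If $S\neq\{1\}$, positive density already gives arbitrarily long geometric progressions, by Szemerédi's theorem.

A *minimal system* $(X,T)$ is a continuous self-map of a compact metric space all of whose forward orbits are dense. Put $R(x,U)=\{n\in\mathbb N:T^nx\in U\}$.

### Previous results

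Beiglböck, Bergelson, Hindman and Strauss [BBHS] asked whether every syndetic set (a set with bounded gaps) contains arbitrarily long geometric progressions. The best results I know for return-time sets in minimal systems are the following.

* The main theorem of [GKR] says that, for a residual set of $x$, every $R(x,U)$ with $U$ nonempty and open contains arbitrarily long geometric progressions. For totally minimal systems and for distal systems, [GKR] obtains positive density in a coset, again for a residual set of $x$.
* Glasscock [G] proved that, for a residual set of $x$ in any minimal system, these sets are thick in a coset of a multiplicative subsemigroup. For minimal nilsystems he proved this for every $x$.

A residual set can have measure zero, so the residual theorems say nothing about a randomly chosen point.

### New results

The main result strengthens the residual theorems of [GKR] and [G] for general minimal systems.

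**Theorem 1.** *Let $(X,T)$ be minimal. Let $X^*$ be the set of $x$ such that, for every nonempty open $U$, the set $R(x,U)$ is thick in some coset $nS_{N,1}$. Then $X^*$ is residual, and $\mu(X^*)=1$ for every $T$-invariant Borel probability measure $\mu$.*

Both assertions follow from a purely measure-theoretic theorem.

**Theorem 2.** *Let $(X,\mu,T)$ be an ergodic system on a standard probability space. Let $U$ be measurable, with $\mu\big(\bigcup_{i=1}^kT^{-i}U\big)=1$ for some $k$. Then there are $d,N\in\mathbb N$ such that, for almost every $x$, the set $R(x,U)$ is thick in $nS_{N,1}$ for some $n\le d$. If the system is totally ergodic, one can take $d=1$.*

This gives an inhomogeneous theorem of Szemerédi type.

**Corollary 3.** *Let $A\subseteq\mathbb N$ be syndetic, and let $B\subseteq\mathbb N$ have positive additive upper Banach density. There is $N$ such that, for every $j$, there are $b\in B$ and $s\in\mathbb N$ with*
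$$b+s,\ \ b+(1+N)s,\ \dots,\ b+(1+jN)s\in A.$$

For geometric progressions we can count the exceptions. Write $A-t=\{n\in\mathbb N:n+t\in A\}$.

**Theorem 4.** *Let $A\subseteq\mathbb N$ have upper logarithmic density at least $\delta>0$, and let $\ell\ge2$. Choose $L$ so that every subset of $\{1,\dots,L\}$ of size at least $\delta L/2$ contains an $\ell$-term arithmetic progression. Then every interval of $H\ge 2^L$ integers contains at most*
$$C\delta^{-1}H^{1-1/L}\log H$$
*integers $t$ for which $A-t$ has no $\ell$-term geometric progression. Here $C$ is an absolute constant.*

Since $R(T^tx,U)=R(x,U)-t$ for $t\geq 0$, this bounds the number of exceptional points in every segment of every orbit of a minimal system.

For distal systems we remove the exceptional set from [GKR, Theorem 1.3].

**Theorem 5.** *Let $(X,T)$ be minimal and distal, and let $U$ be nonempty and open. There are $N\in\mathbb N$ and $\eta>0$ such that, for every $x\in X$, some $n\le N$ satisfies $d^*_{nS_{N,1}}(R(x,U))\ge\eta$. In particular, every $R(x,U)$ contains arbitrarily long geometric progressions.*

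In general, "almost every" cannot be improved to "every" in Theorem 1, even if thickness is weakened to positive density.

**Theorem 6.** *There are a minimal subshift $X$, a point $x\in X$ and a clopen set $U$ such that $A=R(x,U)$ satisfies $A\cup(A-1)=\mathbb N$ and*
$$d^*_{nS}(A)=0\quad\text{for every }n\in\mathbb N\text{ and every multiplicative subsemigroup }S\ne\{1\}.$$

This answers both parts of [GKR, Question 9.5] negatively. It was known that a syndetic set need not be *thick* in any $nS_{N,1}$; see the footnote to [GKR, Question 9.6].

We do not settle the question of [BBHS], nor whether geometric progressions occur at every point of every minimal system.

The proof of Theorem 2 has two steps. We first treat open subsets of nilsystems using rational points, a tool brought to this problem by Glasscock [G]. We then replace the open set by $U$, one term of the pattern at a time. This is possible because the relevant dual functions are uniform limits of continuous functions on nilfactors.

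## 2. Background on nilsystems

A *nilsystem* is a space $Y=G/\Gamma$, with $G$ a nilpotent Lie group and $\Gamma$ a discrete cocompact subgroup, together with its Haar probability measure $m$ and a translation $Ty=\tau y$. When it is ergodic, we may and do assume that $G$ is generated by $\tau$ and the identity component $G^0$. Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. A *nilfactor* of an ergodic system is a measurable factor map onto an ergodic nilsystem.

We use the following known results.

**(N1)** [L; HK2, Chapters 10–11]. Each $G_i$ is closed, and $\Gamma\cap G_i$ is cocompact in $G_i$. Every ergodic invariant measure on a nilsystem is the Haar measure of a closed subsystem that is itself a nilsystem. An ergodic nilsystem has a finite number $d$ of connected components. These are the $G^0$-orbits, $T$ permutes them cyclically, and $T^d$ is totally ergodic on each.

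**(N2)** (Host–Kra [HK1], Ziegler [Z2].) Let $(X,\mu,T)$ be ergodic and invertible, and let $a_1,\dots,a_r$ be distinct nonzero integers. For bounded measurable functions $\varphi=(\varphi_1,\dots,\varphi_r)$, the limit
$$\mathcal D(\varphi)=\lim_{L\to\infty}\frac1L\sum_{l=0}^{L-1}\prod_{j=1}^r\varphi_j\circ T^{a_jl}\tag{1}$$
exists in $L^2$. There is a factor $\mathcal Z$, an inverse limit of nilfactors, such that the limit is unchanged when each $\varphi_j$ is replaced by $\mathbb E(\varphi_j\mid\mathcal Z)$.

**(N3)** (Ziegler [Z1]; in this generality, [BHK, Section 5, Theorem 5.4].) Let $Y=G/\Gamma$ be an ergodic nilsystem and $k\in\mathbb N$. The Hall–Petresco group
$$\Big\{\Big(g_1^{\binom j1}g_2^{\binom j2}\cdots g_j^{\binom jj}\Big)_{j=1}^k:\ g_i\in G_i\Big\}$$
has a compact orbit through $(\Gamma,\dots,\Gamma)\in Y^k$. Let $\nu$ be the Haar measure of this orbit. For $y=b\Gamma$, the measure $\nu_y=(b,\dots,b)_*\nu$ depends only on $y$. For almost every $y$, the sequence $(T^sy,T^{2s}y,\dots,T^{ks}y)_{s\in\mathbb N}$ is equidistributed with respect to $\nu_y$.

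Two properties follow directly from this description. For all $g\in G$ and $y\in Y$,
$$\nu_{gy}=(g,\dots,g)_*\nu_y,\qquad (gy,g^2y,\dots,g^ky)\in\operatorname{supp}\nu_y.\tag{2}$$
For the second, take $g_1=b^{-1}gb$ and all other $g_i$ trivial.

## 3. Thickness almost everywhere

### 3.1 Open sets in nilsystems

Call $q\in G$ *rational* if some positive power of $q$ lies in $\Gamma$. Rational elements are dense in $G$. We recall the standard proof, by induction on the nilpotency class.

Let $G_c$ be the last nontrivial term of the lower central series; it is central. By the induction hypothesis for $G/G_c$, any nonempty open set contains some $g$ with $g^a=\gamma z$, where $a\in\mathbb N$, $\gamma\in\Gamma$ and $z\in G_c$. Torsion points are dense in the compact abelian Lie group $G_c/(\Gamma\cap G_c)$. Hence there is $w\in G_c$, arbitrarily near the identity, with $(zw^a)^b\in\Gamma$ for some $b\in\mathbb N$. Then $(gw)^{ab}=\gamma^b(zw^a)^b\in\Gamma$.

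**Lemma 7.** *Let $Y$ be an ergodic nilsystem with $d$ components, and let $O\subseteq Y$ be nonempty and open. There is $N\in\mathbb N$ such that the following holds with $Q=d!\,N$. For every nonempty finite $F\subseteq S_{N,1}$ and almost every $y$, there is $n\in\{1,\dots,d\}$ for which*
$$\{l\ge0:\ T^{f(n+Ql)}y\in O\text{ for all }f\in F\}$$
*has positive lower density.*

*Proof.* Given $b\in G$, choose $n\in\{1,\dots,d\}$ such that the component $\tau^nG^0b\Gamma$ meets $O$. As $G/G^0$ is abelian, $\tau^nG^0b=b\tau^nG^0$. So there is a rational $q\in\tau^nG^0$ with $bq\Gamma\in O$. The same pair $(n,q)$ works for all elements near $b$.

Hence finitely many pairs $(n,q)$ suffice for all $b$ in a compact set that maps onto $Y$. Choose a multiple $N$ of $d$ with $q^N\in\Gamma$ for each of these $q$. For $y=b\Gamma$ put $g=bqb^{-1}$. If $f\in S_{N,1}$, then $g^fy=bq^f\Gamma=bq\Gamma$. Thus for every $y\in Y$ there are $n\le d$ and $g$ such that
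$$g\in\tau^nG^0,\qquad g^fy\in O\quad\text{for all }f\in S_{N,1}.\tag{3}$$

To keep track of times modulo $Q$, let the group
$$G'=\bigcup_{j\in\mathbb Z}\tau^jG^0\times\{j\}\ \subseteq\ G\times\mathbb Z$$
act on $Y\times\mathbb Z/Q\mathbb Z$. It is generated by its identity component and $(\tau,1)$. If $Y_0$ is a component of $Y$, then $Y'=\bigcup_{j \bmod Q}T^jY_0\times\{j\}$ is a clopen $G'$-orbit. Under $(\tau,1)$ it is an ergodic nilsystem, because $T^Q$ is ergodic on $Y_0$.

Apply (N3) to $Y'$ with $k=\max F$. Its conclusion holds at $(y,0)$ for almost every $y\in Y_0$. For such a $y$, take $n,g$ as in (3), so that $(g,n)\in G'$. The open set
$$\{(y_j,c_j)_{j=1}^k\in (Y')^k:\ c_1\equiv n \pmod Q,\ \ y_f\in O\text{ for all }f\in F\}$$
contains $\big((g,n)^j(y,0)\big)_{j=1}^k$. By (2) it has positive $\nu_{(y,0)}$-measure. Equidistribution now gives a set of $s\equiv n\pmod Q$, of positive lower density, with $T^{fs}y\in O$ for all $f\in F$. ∎

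### 3.2 Dual functions

In this subsection $(X,\mu,T)$ is ergodic and invertible. A *dual function* is a function of the form (1) in which all $\varphi_j$ take values in $[0,1]$. The next lemma is an analogue, for linear patterns, of the continuity of the cubic dual functions of Host and Kra [HK2]. It is essential that the approximation is in $L^\infty$.

**Lemma 8.** *For every dual function $\mathcal D$ and every $\varepsilon>0$, there are a nilfactor $\pi:X\to Y$ and a real-valued $h\in C(Y)$ with $\|\mathcal D-h\circ\pi\|_{L^\infty}<\varepsilon$.*

*Proof.* Let $u\ge0$ be bounded, let $a\ne0$, and let $v$ be the limit of the ergodic averages of $u$ under $T^a$. The function $\sum_{i=0}^{|a|-1}v\circ T^i$ is $T$-invariant, so it equals $|a|\int u\,d\mu$. In particular, $v\le|a|\int u\,d\mu$. For $[0,1]$-valued tuples $\varphi,\psi$, telescoping therefore gives
$$\|\mathcal D(\varphi)-\mathcal D(\psi)\|_{L^\infty}\le\sum_{j=1}^r|a_j|\,\|\varphi_j-\psi_j\|_{L^1}.\tag{4}$$

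By (N2) we may replace each $\varphi_j$ by $\mathbb E(\varphi_j\mid\mathcal Z)$. These functions can be approximated in $L^1$ by continuous $[0,1]$-valued functions on a single nilfactor. By (4), it suffices to treat the case in which $X=Y=G/\Gamma$ is an ergodic nilsystem and the $\varphi_j$ are continuous.

Put $a_0=0$ and $c=1+\max_j|a_j|$. For $\varphi_0\in C(Y)$, the $T$-invariance of $m$ and (N3) with $k=2c$ give
$$\int\varphi_0\,\mathcal D(\varphi)\,dm=\lim_{L\to\infty}\frac1L\sum_{l=0}^{L-1}\int\prod_{j=0}^r\varphi_j(T^{(c+a_j)l}y)\,dm(y)=\iint\prod_{j=0}^r\varphi_j(z_{c+a_j})\,d\nu_y(z)\,dm(y).$$
By (2) and the $G$-invariance of $m$, the last expression is unchanged when $\varphi_0,\dots,\varphi_r$ are all composed with the same $g\in G$. Since $\varphi_0$ is arbitrary,
$$\mathcal D(\varphi)\circ g=\mathcal D(\varphi_1\circ g,\dots,\varphi_r\circ g)\quad\text{almost everywhere}.$$
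By (4), it follows that $\|\mathcal D\circ g-\mathcal D\|_{L^\infty}<\varepsilon/2$ for all $g$ in some neighbourhood $W$ of the identity.

Choose $\kappa\in C_c(G)$, nonnegative, supported in $W$ and of integral $1$. Using a bounded Borel representative of $\mathcal D$, set
$$h(y)=\int_G\kappa(g)\mathcal D(gy)\,dg.$$
As $G$ is unimodular, $h(b\Gamma)=\int_G\kappa(gb^{-1})\mathcal D(g\Gamma)\,dg$, so $h$ is continuous. Fubini's theorem gives $\|h-\mathcal D\|_{L^\infty}\le\varepsilon/2$. ∎

We now work modulo null sets. Call a set *nil-open* if it equals $\pi^{-1}(O)$ for some nilfactor $\pi:X\to Y$ and some nonempty open $O\subseteq Y$. Nil-open sets have positive measure, their translates are nil-open, and $X$ is nil-open.

If two nil-open sets meet in positive measure, their intersection is nil-open. Indeed, for nilfactors $\pi_1,\pi_2$, the measure $(\pi_1,\pi_2)_*\mu$ is ergodic on the nilsystem $Y_1\times Y_2$. By (N1), the map $(\pi_1,\pi_2)$ is a nilfactor onto a closed subsystem, and $O_1\times O_2$ meets this subsystem in a relatively open set.

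**Lemma 9 (replacement).** *Suppose that $\mu\big(\bigcup_{i=1}^kT^{-i}U\big)=1$. There is a nil-open set $V$ such that, for every dual function $\mathcal D$,*
$$\int_V\mathcal D\,d\mu>0\quad\Longrightarrow\quad\int_U\mathcal D\,d\mu>0.$$

*Proof.* We claim that there is a nil-open $V$ such that $\mu(U\cap V')>0$ for every nil-open $V'\subseteq V$.

Otherwise, every nil-open set has a nil-open subset disjoint from $U$. By translation, the same holds with $T^{-i}U$ in place of $U$. We obtain nil-open sets $V_1\supseteq\dots\supseteq V_k$ with $V_i$ disjoint from $T^{-i}U$. Then $V_k$ is null, a contradiction.

Fix such a $V$ and suppose that $\int_V\mathcal D\,d\mu>0$. Choose $\varepsilon>0$ with $\mu(V\cap\{\mathcal D>3\varepsilon\})>0$, and take $h,\pi$ from Lemma 8. The set $V'=V\cap\pi^{-1}\{h>2\varepsilon\}$ has positive measure, so it is nil-open. On $V'$ we have $\mathcal D>\varepsilon$. Since $\mathcal D\ge0$,
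$$\int_U\mathcal D\,d\mu\ge\varepsilon\,\mu(U\cap V')>0.\qquad∎$$

The set $V$ does not depend on the length or the exponents of the dual function. This is why a single modulus $N$ will serve for all patterns.

### 3.3 Proof of Theorem 2

Passing to the natural extension, we may assume that $T$ is invertible. Take $V=\pi^{-1}(O)$ from Lemma 9, where $\pi:X\to Y$. Let $d,N,Q$ be given by Lemma 7 for $Y$ and $O$. If $X$ is totally ergodic, so is $Y$, and then $d=1$.

Fix a nonempty finite $F\subseteq S_{N,1}$. Let $B$ be the set of $x$ for which there are no $n\le d$ and $l\ge0$ with $(n+Ql)F\subseteq R(x,U)$. Suppose that $\mu(B)>0$.

Put $A_0=B$. For measurable sets $(A_f)_{f\in F}$, define
$$\Lambda_n\big((A_f)_{f\in F}\big)=\lim_{L\to\infty}\frac1L\sum_{l=0}^{L-1}\mu\Big(\bigcap_{f\in F\cup\{0\}}T^{-f(n+Ql)}A_f\Big).$$
The limit exists by (N2). Lemma 7 and Fatou's lemma give an $n\le d$ with $\Lambda_n(V,\dots,V)>0$.

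Fix $e\in F$. Translating the $l$-th intersection by $T^{e(n+Ql)}$ shows that
$$\Lambda_n\big((A_f)_{f\in F}\big)=\int_{A_e}\mathcal D\,d\mu.$$
Here $\mathcal D$ is the dual function with exponents $(f-e)Q$ and functions $1_{A_f}\circ T^{(f-e)n}$, for $f\in(F\cup\{0\})\setminus\{e\}$. It does not depend on $A_e$. By Lemma 9, replacing $A_e=V$ by $A_e=U$ preserves the positivity of $\Lambda_n$.

Doing this for each $e\in F$ in turn gives $\Lambda_n(U,\dots,U)>0$. This contradicts the definition of $B$. Hence $\mu(B)=0$.

Apply this to $F_j=\{1,1+N,\dots,1+jN\}$ for every $j$. For almost every $x$, some $n\le d$ works for infinitely many $j$. Since $nN$ divides $Q$, we have $n+Ql\in nS_{N,1}$. Therefore $R(x,U)$ is thick in $nS_{N,1}$. ∎

**Remark.** The hypothesis on $U$ cannot be weakened to $\mu(U)>0$. Let $Tx=x+1$ on the $2$-adic integers $\mathbb Z_2$, and let $U$ be closed and nowhere dense, of positive measure. Suppose that $x\notin U$ and that $R(x,U)$ is thick in $nS_{N,1}$. Compactness gives $\theta\in\mathbb Z_2$ with $x+\theta S_{N,1}\subseteq U$, and necessarily $\theta\ne0$. Then $U$ contains the open set $x+\theta+N\theta\mathbb Z_2$, a contradiction.

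### 3.4 Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Since $X$ has a countable base, it suffices to treat one nonempty open set $U$. By minimality, finitely many of the sets $T^{-i}U$, $i\geq1$, cover $X$. The sets
$$W_{n,N,j}=\{x:\ ns\{1,1+N,\dots,1+jN\}\subseteq R(x,U)\text{ for some }s\in S_{N,1}\}$$
are open and decrease with $j$. The set of good points for $U$ is the Borel set $X_U=\bigcup_{n,N}\bigcap_jW_{n,N,j}$. By Theorem 2 it has full measure for every ergodic measure. By ergodic decomposition, it has full measure for every invariant measure.

Now fix one ergodic measure and take $d,N$ from Theorem 2. This measure has full support, by minimality. Each open set $\bigcup_{n\le d}W_{n,N,j}$ has full measure and is therefore dense. The intersection of these sets over $j$ is a dense $G_\delta$, and it lies in $X_U$ by the pigeonhole principle. ∎

*Proof of Corollary 3.* Let $X$ be the orbit closure of $\omega=(1_A(t),1_B(t))_{t\ge0}$ under the shift. Let $U$ and $W$ be the clopen sets on which the first and the second entry at time $0$, respectively, equal $1$. Finitely many preimages of $U$ cover $X$, because $A$ is syndetic. By Furstenberg's correspondence principle and ergodic decomposition, some ergodic measure gives $W$ positive mass.

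Take $N$ from Theorem 2 for this measure. For each $j$ there is $s\in\mathbb N$ such that the open set $W\cap\bigcap_{i=0}^jT^{-(1+iN)s}U$ is nonempty. It contains some $T^b\omega$, and this $b$ is as required. ∎

## 4. Proof of Theorem 4

The proof is an orthogonality argument of Turán–Kubilius type. We may assume that the upper logarithmic density equals $\delta$. Let $\lambda$ be an ultrafilter limit of the averages
$$\varphi\mapsto\frac1{\log K_i}\sum_{n\le K_i}\frac{\varphi(n)}n,$$
along a sequence $K_i\to\infty$ chosen so that $\lambda(1_A)=\delta$. Give the bounded real sequences the semi-inner product $\langle\varphi,\psi\rangle=\lambda(\varphi\psi)$. On periodic sequences, $\lambda$ is the usual mean.

For $q\in\mathbb N$ and $t\in\mathbb Z$, a change of variables in the logarithmic average gives
$$g_q(t):=\lambda\big(n\mapsto1_A(qn+t)\big)=q\,\lambda(1_A1_{t+q\mathbb Z}).$$
Thus $g_q$ is the orthogonal projection of $1_A$ onto the $q$-periodic sequences, and it has mean $\delta$. Mean-zero sequences with coprime periods are orthogonal. Bessel's inequality therefore gives
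$$\sum_{p\text{ prime}}\|g_{p^L}-\delta\|^2\le\delta.$$

Put $u_p=\frac1L\sum_{j=1}^L(g_{p^j}-\delta)$. Each $g_{p^j}-\delta$ with $j\le L$ is an orthogonal projection of $g_{p^L}-\delta$. Hence $\sum_p\|u_p\|^2\le\delta$.

Let $E$ be the set of $t$ for which $A-t$ has no $\ell$-term geometric progression. If $t\in E$, then for every prime $p$ and every $n\in\mathbb N$, fewer than $\delta L/2$ of the numbers $np,\dots,np^L$ lie in $A-t$. Averaging over $n$ with $\lambda$ gives $u_p(t)\le-\delta/2$.

Let $\varepsilon_p$ be the proportion of residue classes modulo $p^L$ that meet $E$. Since $u_p$ has period $p^L$, we have $\varepsilon_p\delta^2/4\le\|u_p\|^2$. Therefore
$$\sum_p\varepsilon_p\le4/\delta.$$

Let $J\ge1$ be the number of primes $p\le H^{1/L}$. One of them has $\varepsilon_p\le4/(\delta J)$. An interval of $H$ integers meets each class modulo $p^L$ at most $2H/p^L$ times. It therefore contains at most $8H/(\delta J)$ elements of $E$. Chebyshev's bound $J\gg H^{1/L}/\log H$ completes the proof. ∎

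## 5. Proof of Theorem 5

The *Ellis group* of a distal system $(Z,R)$ is the closure of $\{R^l:l\in\mathbb Z\}$ in $Z^Z$. By Ellis's theorem (see [F]), it is a group under composition. Right translations are homeomorphisms, $R$ is central, and the nonnegative powers of $R$ are dense.

Milnes and Pym [MP] proved that such a group has a *unique* Radon probability measure invariant under all right translations. We call it Haar measure. By uniqueness, a continuous surjective homomorphism between two such groups carries Haar measure to Haar measure.

Let $E$ be the Ellis group of $(X,T)$, with Haar measure $m$. For $a\in\mathbb N$, let $E_a\subseteq E$ be the Ellis group of $(X,T^a)$. Then $E=\bigcup_{i=1}^aE_aT^i$. Since $T$ is central, $E_a$ is a clopen normal subgroup. By uniqueness, its Haar measure $m_a$ is the normalized restriction of $m$. Put $K=\bigcap_aE_a$, which is also normal.

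For $x\in X$, let $\Omega_x$ be the open set $\{p\in E:px\in U\}$. Fix $x_0\in U$. The open set $\Omega_{x_0}K$ contains $K$. As $E_{ab}\subseteq E_a\cap E_b$, compactness shows that it contains some $E_N$. By compactness again,
$$E_N\subseteq\bigcup_{i=1}^k\Omega_{x_0}q_i\qquad\text{for some }q_1,\dots,q_k\in K.$$
We prove the theorem with this $N$ and with $\eta=1/k$.

Let $x\in X$. By minimality, $x=rx_0$ for some $r\in E$. Then $\Omega_x=\Omega_{x_0}r^{-1}$, and $E_Nr^{-1}=E_NT^n$ for some $n\in\{1,\dots,N\}$. With $q_i'=rq_ir^{-1}\in K$, we get
$$E_NT^n\subseteq\bigcup_{i=1}^k\Omega_xq_i'.$$

Let $f\in S_{N,1}$. The coset $C_f=E_{nNf}T^{nf}$ lies in $E_NT^n$ and is invariant under right multiplication by $K$. It is therefore covered by the $k$ sets $(\Omega_x\cap C_f)q_i'$. So $m(\Omega_x\cap C_f)\ge m(C_f)/k$, that is,
$$m_{nNf}\{p\in E_{nNf}:\ pT^{nf}x\in U\}\ge1/k.\tag{5}$$

Let $F\subseteq S_{N,1}$ be finite and nonempty, and consider the distal map $R=\prod_{f\in F}T^{nNf}$ on $X^F$. Elements of its Ellis group have the form $(p_f)_{f\in F}$. The $f$-th coordinate map is a continuous homomorphism onto $E_{nNf}$, so it preserves Haar measure.

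Summing (5) over $f\in F$, we find an element $(p_f)$ with $p_fT^{nf}x\in U$ for at least $|F|/k$ values of $f$. This is an open condition, so it holds for some $R^l$ with $l\ge0$. Thus $s=1+Nl$ satisfies $|nsF\cap R(x,U)|\ge|F|/k$. ∎

## 6. Proof of Theorem 6

We remove from $\mathbb Z$ most multiples of rapidly growing moduli $M_i$, giving priority to the larger moduli.

Say that integers $x,y$, possibly equal, are *$\rho$-linked* if
$$ux-vy=w\quad\text{for some integers } u,v,w \text{ with }1\le u,v,|w|\le\rho.$$
This relation is symmetric. A set is *$\rho$-sparse* if it contains no $\rho$-linked pair. If $M>\rho$, then $M\mathbb Z$ is $\rho$-sparse.

Given parameters $\rho_i$ and $M_i$, define operations on sets $D\subseteq\mathbb Z$ by
$$\Phi_i(D)=D\cup\{x\in M_i\mathbb Z:\ x\text{ is not $\rho_i$-linked to any element of }D\},$$
and put $\Psi_i=\Phi_1\circ\dots\circ\Phi_i$, with $\Psi_0$ the identity. Each $\Phi_i$ is continuous on $\{0,1\}^{\mathbb Z}$, since an integer is linked to only finitely many integers. Each $\Phi_i$ takes periodic sets to periodic sets.

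Let $\mathcal L_i$ consist of the identity and the maps $x\mapsto(ux-w)/v$ with $1\le u,v,|w|\le\rho_i$. Let
$$\mathcal G_i=\{g_i\circ\dots\circ g_1:\ g_j\in\mathcal L_j\},\qquad\mathcal G_0=\{\mathrm{id}\}.$$
These are increasing finite sets of maps $x\mapsto a(x+c)$, with $a,c\in\mathbb Q$ and $a>0$. By induction on $i$:

**(Locality)** Whether $x\in\Psi_i(D)$ depends only on $x$ and on $D\cap\{g(x):g\in\mathcal G_i\}$.

### Parameters

Let $(b_i)$ be a sequence of integers $\ge2$ in which every such integer occurs infinitely often. Put $\rho_1=1$. Given $\rho_1,\dots,\rho_i$ and $M_1,\dots,M_{i-1}$, make the following choices in order.

1. Choose a power $M_i$ of $b_i$ with $M_i>\rho_i^2$ and with $M_i>|g(x)|$ for all $g\in\mathcal G_i$ and $|x|\le i$.

2. The set $P_i=\Psi_i(\varnothing)=\Psi_{i-1}(M_i\mathbb Z)$ is periodic. Choose a period $Q_i$ with $Q_i>2i+2|c|$ for every map $x\mapsto a(x+c)$ in $\mathcal G_i$.

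3. Choose an integer $\rho_{i+1}\ge2\rho_i^2M_i^i$ with the following property. Let $t,x,x'\in\mathbb Z$ with $|x|,|x'|\le i$, and let $g,g'\in\mathcal G_i$. If $y=g(t+x)$ and $y'=g'(t+Q_i+x')$ are integers, then they are $\rho_{i+1}$-linked.

To see that the third choice is possible, write $g(x)=a(x+c)$ and $g'(x)=a'(x+c')$. Then
$$y'/a'-y/a=Q_i+x'-x+c'-c>0.$$
There are finitely many such relations, and none involves $t$. Clearing denominators gives the required links.

### The set

For $i\le I$, put $D_i^I=\Phi_i\circ\dots\circ\Phi_I(\varnothing)$. Descending induction on $i$ shows that $D_i^I$ is $\rho_i$-sparse. Indeed, the elements added by $\Phi_i$ are not linked to the old ones by definition, and are not linked to each other because $M_i>\rho_i$. Also $D_i^I\cap(-M_i,M_i)=\{0\}$, because $0\in D_I^I$ and the $M_j$ increase.

Let $I\to\infty$ along a subsequence on which, for every $i$, the sets $D_i^I$ converge pointwise to a set $D_i$. Then
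$$D_i=\Phi_i(D_{i+1}),\qquad D_i\text{ is $\rho_i$-sparse},\qquad D_i\cap(-M_i,M_i)=\{0\}.$$

Put $\tilde A=\mathbb Z\setminus D_1$ and $A=\tilde A\cap\mathbb N$. Since $D_1$ is $1$-sparse, it contains no two consecutive integers. Hence $A\cup(A-1)=\mathbb N$.

### Zero density

We claim that for all $i,s\in\mathbb N$,
$$|A\cap\{sM_i,sM_i^2,\dots,sM_i^i\}|\le1.\tag{6}$$

Otherwise $A$ contains two multiples $x$ and $hx$ of $M_i$, with $h$ an integer and $M_i\le h\le M_i^i$. Neither lies in $D_i=\Phi_i(D_{i+1})$, since $D_i\subseteq D_1$. So there are $y,y'\in D_{i+1}$ with
$$ux-vy=w,\qquad u'hx-v'y'=w',\qquad 1\le u,v,|w|,u',v',|w'|\le\rho_i.$$
Eliminating $x$ gives
$$(uv')y'-(u'hv)y=u'hw-uw'.$$
The right side is nonzero, because $|u'hw|\ge M_i>\rho_i^2\ge|uw'|$. Its absolute value and both coefficients on the left are at most $2\rho_i^2M_i^i\le\rho_{i+1}$. This contradicts the sparseness of $D_{i+1}$ and proves (6).

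Now let $S\ne\{1\}$ be a multiplicative subsemigroup, and pick $b\in S$ with $b\ge2$. Whenever $b_i=b$, the set $F=\{M_i,\dots,M_i^i\}$ lies in $S$. By (6), $d^*_{nS}(A)\le1/i$ for every $n$. There are infinitely many such $i$, so $d^*_{nS}(A)=0$.

### Minimality

Fix $i$. The sets $D_i$ and $M_i\mathbb Z$ agree on $(-M_i,M_i)$. By locality and choice 1, the sets $D_1=\Psi_{i-1}(D_i)$ and $P_i$ agree on $[-i,i]$.

Let $t\in Q_i\mathbb Z$. By choice 3 and the sparseness of $D_{i+1}$, there is $t'\in\{t,t+Q_i\}$ such that
$$g(t'+x)\notin D_{i+1}\qquad\text{for all }g\in\mathcal G_i\text{ and all integers }|x|\le i.$$
By locality, $D_1=\Psi_i(D_{i+1})$ agrees with $P_i=\Psi_i(\varnothing)$ on $t'+[-i,i]$. Since $Q_i$ is a period of $P_i$, the word $1_{\tilde A}|_{[-i,i]}$ occurs again centred at $t'$.

Thus every central word of $1_{\tilde A}$ recurs with bounded gaps. The orbit closure $X$ of $x=1_{\tilde A}$ under the shift is therefore minimal. For $U=\{z\in X:z_0=1\}$ we have $R(x,U)=A$. ∎
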